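\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bv}{\mathbf v}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fc}{\mathfrak c}
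\newcommand{\fd}{\mathfrak d}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\title{Limiting distribution of the outlier sample canonical correlation coefficients under the optimal tail condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the fluctuations of the outlier sample canonical correlation coefficients of two high-dimensional vectors $\mathbf x+A\mathbf z$ and $\mathbf y+B\mathbf z$, where $\mathbf x,\mathbf y,\mathbf z$ are independent with i.i.d.\ standardized entries and $\mathbf z$ has fixed dimension. We assume only that the entries have tails $\P(|\xi|>L)=o(L^{-3})$. When $\mathbf x$ and $\mathbf y$ have the same entry law, this condition on that law is necessary, even for the convergence of the outliers to their usual locations. The matrices $A$ and $B$ are arbitrary, the spikes need not be separated, and the whole supercritical range $n^{1/3}(t-t_c)\to\infty$, $t<1$, is covered. The fluctuation is the sum of an explicit function of sample second moments and an independent Gaussian matrix. In particular, the central limit theorem of F.~Yang holds with four moments in place of $8+\varepsilon$, and for delocalized loadings it holds for noise with infinite fourth moment. The proof adds the rows of the data one at a time while moving the spectral parameter, and uses no local law.
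\end{abstract}

\section{Introduction}

Canonical correlation analysis (CCA), which goes back to Hotelling \cite{Hot}, describes the dependence between two random vectors by their canonical correlation coefficients (CCCs). We study it for the signal-plus-noise model
\[
\wt{\mathbf x}=\mathbf x+A\mathbf z\in\R^p,\qquad \wt{\mathbf y}=\mathbf y+B\mathbf z\in\R^q .
\]
Here $\mathbf x$, $\mathbf y$ and $\mathbf z\in\R^r$ are independent vectors with i.i.d.\ entries of mean zero and variance one, and $A,B$ are deterministic. The squared population CCCs $1>t_1\ge\dots\ge t_r\ge0$ are the $r$ largest eigenvalues of $(1+AA^\top)^{-1}AB^\top(1+BB^\top)^{-1}BA^\top$. From $n$ independent samples, scaled by $n^{-1/2}$, we form the data matrices
\begin{equation}\label{model}
\cX=X+AZ,\qquad \cY=Y+BZ .
\end{equation}
The squared sample CCCs $\wt\lambda_1\ge\wt\lambda_2\ge\cdots$ are the eigenvalues of $(\cX\cX^\top)^{-1}\cX\cY^\top(\cY\cY^\top)^{-1}\cY\cX^\top$. Equivalently, they are the leading eigenvalues of $P_{\cX}P_{\cY}P_{\cX}$, where $P_{\cX}$ and $P_{\cY}$ project onto the row spaces. We use the second description when the data are rank deficient. Throughout, $r$ is fixed, and $c_1=p/n$ and $c_2=q/n$ are of order one.

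\medskip
\noindent{\bf Related work.} For $A=B=0$ and Gaussian data, Wachter \cite{Wac} found the limiting spectral distribution. Its right edge is $\lambda_+=(\sqrt{c_1(1-c_2)}+\sqrt{c_2(1-c_1)})^2$. Johnstone \cite{Joh} proved the Tracy--Widom law at this edge. Yang \cite{Y1} extended that law to entries with tails $o(L^{-4})$, and conjectured that this condition is sharp. Spiked CCA has been related to noncentral Fisher matrices in \cite{BHHJZ,HZBH}, and the sample canonical variables and directions are studied in \cite{BG,PZH}.

For sample correlation matrices, the weaker tail condition $o(L^{-3})$ has recently been shown to govern the extreme eigenvalues when $p/n$ has a limit in $(0,1)$ \cite{LPZZ,LLLXZ}. There, outliers are caused by large entries that collide in one column. The same mechanism is behind Theorem \ref{thm_nec} below.

\medskip
\noindent{\bf BBP transition.} Put
\begin{equation}\label{tc}
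t_c:=\sqrt{\frac{c_1c_2}{(1-c_1)(1-c_2)}},\qquad \theta(t):=t\Big(1-c_1+\frac{c_1}t\Big)\Big(1-c_2+\frac{c_2}t\Big).
\end{equation}
For Gaussian data, Bao, Hu, Pan and Zhou \cite{BHPZ} found a transition of the type discovered in \cite{BBP}. A fixed spike $t_l>t_c$ creates an outlier $\wt\lambda_l$ with Gaussian fluctuations around $\theta(t_l)$, and a spike below $t_c$ creates none. In the critical window $t_l-t_c=O(n^{-1/3})$, Bykhovskaya, Gorin and Sodin \cite{BGS} obtained a non-Gaussian limit, again for Gaussian data.

For general entries, Ma and Yang \cite{MY} located the outliers under a tail condition of order four. Yang \cite{Y2} proved the central limit theorem (CLT) for bounded $A,B$ and for $t_l$ bounded away from $t_c$ and $1$, in two situations. In the first, all moments are finite. In the second, $\mathbf x,\mathbf y$ have $8+\varepsilon$ moments, $\mathbf z$ has $4+\varepsilon$ moments, and every spike either equals $t_l$ or is separated from it by a constant.

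\medskip
\noindent{\bf Main results and basic ideas.} We remove these restrictions.
\begin{itemize}
\item[(i)] Theorem \ref{thm_main} gives the asymptotic law of the outliers when the entries have tails $o(L^{-3})$. It holds for all $A,B$ and every spike with $n^{1/3}(t_l-t_c)\to\infty$.
\item[(ii)] Corollary \ref{cor} deduces the CLT under four moments, and without fourth moments of the noise if the loadings are delocalized. For localized loadings, stable limits can occur.
\item[(iii)] Theorem \ref{thm_nec} shows that the tail condition cannot be weakened when $\mathbf x$ and $\mathbf y$ have the same entry law.
\end{itemize}
Given $\cY$, the numbers $1-\wt\lambda_i$ are eigenvalues of the compression of $P_{\cY}$ to $\ker\cX$. We build such a compression one row at a time, and move a real spectral parameter so that the resolvent is nearly a martingale. This combines ideas from the barrier method \cite{SV,CT} and the method of characteristics \cite{HL,vSW}. A kernel does not depend on the lengths of the rows, which is why heavy tails do little harm. A splitting of outlier fluctuations into a non-universal part and a Gaussian part is known for deformed Wigner matrices \cite{CDF,KY}.

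\medskip
\noindent{\bf Organization.} Section \ref{sec_res} states the results and Section \ref{sec_over} outlines the proof. Section \ref{sec_lin} reduces Theorem \ref{thm_main} to Proposition \ref{prop}, which is proved in Sections \ref{sec_heavy}--\ref{sec_clt}. Section \ref{sec_rest} proves the other two results.

\medskip
\noindent{\bf Conventions.} We write $a\lesssim b$ for $a=O(b)$, and $a\asymp b$ if also $b\lesssim a$. The symbols $O_P,o_P$ refer to bounds in probability. An event holds with high probability (w.h.p.) if it fails with probability $O(n^{-D})$ for every $D$. For vectors, $\|\cdot\|$ is the Euclidean norm and $\|\cdot\|_j$ is the $\ell^j$ norm. For matrices, $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_{\max}$ are the operator, Frobenius and entrywise maximum norms. The standard basis of $\R^n$ is $(\be_\mu)$, and $\be:=n^{-1/2}(1,\dots,1)^\top$. For an $n\times n$ matrix $M$ we set
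\[
\av M:=\frac1n\tr M,\qquad \fd(M)^2:=\frac1n\sum_\mu(M_{\mu\mu}-\av M)^2 .
\]

\section{The model and main results}\label{sec_res}

\subsection{The model}

\begin{assumption}\label{assm}
Fix $r\in\mathbb N$ and $\tau>0$.
\begin{itemize}
\item[(i)] $X,Y,Z$ are independent matrices of sizes $p\times n$, $q\times n$, $r\times n$. Their entries are i.i.d.\ copies of $n^{-1/2}\xi_x$, $n^{-1/2}\xi_y$, $n^{-1/2}\xi_z$. These three real variables have fixed laws with mean zero and variance one.
\item[(ii)] $c_1,c_2\ge\tau$ and $c_1+c_2\le1-\tau$.
\item[(iii)] $A\in\R^{p\times r}$ and $B\in\R^{q\times r}$ are deterministic and may depend on $n$ in any way.
\end{itemize}
\end{assumption}

Our tail condition is
\begin{equation}\label{tail}
\lim_{L\to\infty}L^3\,\P(|\xi|>L)=0 .
\end{equation}
It is weaker than $\E|\xi|^3<\infty$.

Take singular value decompositions $A=U_a\Sigma_aV_a^\top$ and $B=U_b\Sigma_bV_b^\top$, where $U_a,U_b$ have $r$ orthonormal columns. As in \cite{Y2}, let
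\[
\cU:=U_a(1+\Sigma_a^2)^{-1/2}\mathcal O,\qquad \cV:=U_b(1+\Sigma_b^2)^{-1/2}\wt{\mathcal O},
\]
where the orthogonal matrices $\mathcal O,\wt{\mathcal O}$ are chosen so that $\cU^\top AB^\top\cV=\diag(\sqrt{t_1},\dots,\sqrt{t_r})$. Denote the columns by $\cU_i,\cV_i$, and put
\[
\ba_i:=A^\top\cU_i,\qquad \bc_i:=(1+B^\top B)^{-1}\ba_i=\ba_i-\sqrt{t_i}\,B^\top\cV_i .
\]
The definitions give
\begin{equation}\label{ident}
\cU_i\cdot\cU_j+\ba_i\cdot\ba_j=\delta_{ij},\qquad \cU_i\cdot\cU_j+\ba_i\cdot\bc_j=(1-t_i)\delta_{ij},\qquad B\bc_i=\sqrt{t_i}\,\cV_i .
\end{equation}

\subsection{The main results}

Fix $l\le r$, write $t=t_l$, and suppose that
\begin{equation}\label{super}
N:=n(t-t_c)^3\to\infty .
\end{equation}
We define $s_0:=[n(t-t_c)]^{-1/2}$ and
\[
a(t):=\theta'(t)=\frac{(1-c_1)(1-c_2)(t^2-t_c^2)}{t^2},\qquad
\varsigma(t):=\frac{(1-t)^2t^2}{t^2-t_c^2}\Big(2t+\frac{c_1}{1-c_1}+\frac{c_2}{1-c_2}\Big).
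\]
Let $D_x$ and $D_y$ be the diagonal parts of $XX^\top-1$ and $YY^\top-1$, and let $D_z:=ZZ^\top-1$. Let $\cW_{ij}$ be the symmetric part of the matrix $\bc_i\bc_j^\top-(1-t)\ba_i\ba_j^\top$. The non-universal part of the fluctuation is the $r\times r$ matrix
\begin{equation}\label{defE}
\cE_{ij}:=-t\,\cU_i^\top D_x\cU_j-\sqrt{t_it_j}\,\cV_i^\top D_y\cV_j-\tr(\cW_{ij}D_z).
\end{equation}
We group nearby spikes in the manner of \cite{KY,Y2}.

\begin{definition}\label{def_scale}
A deterministic $s\in[s_0,n^{-1/3}]$ is an \emph{admissible scale} if
\[
\|U_a^\top D_xU_a\|+\|U_b^\top D_yU_b\|+\|D_z\|=O_P(s).
\]
Given such an $s$ and a constant $0<\delta\le10^{-5}$, join $i,j\le r$ by an edge if $|t_i-t_j|\le N^\delta s(1-t)$. We denote by $\gamma(l)$ the connected component of $l$.
\end{definition}

Under \eqref{tail}, the scale $s=n^{-1/3}$ is always admissible; see \eqref{third}. For $i,j,i',j'\in\gamma(l)$ we abbreviate
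\[
I_{ij,i'j'}:=\delta_{ii'}\delta_{jj'}+\delta_{ij'}\delta_{ji'},\qquad \cU^{(4)}_{ij,i'j'}:=\sum_k\cU_{ki}\cU_{kj}\cU_{ki'}\cU_{kj'},
\]
and define $\cV^{(4)}$ likewise. Let $\Upsilon$ be a centered symmetric Gaussian matrix indexed by $\gamma(l)$, independent of $(X,Y,Z)$, with
\begin{equation}\label{covU}
n\,\E\Upsilon_{ij}\Upsilon_{i'j'}=\big[\varsigma(t)I-2t^2\cU^{(4)}-2t^2\cV^{(4)}\big]_{ij,i'j'}-2\tr(\cW_{ij}\cW_{i'j'}).
\end{equation}
We will see that this covariance is positive definite for large $n$.

\begin{theorem}\label{thm_main}
Suppose that Assumption \ref{assm} and \eqref{super} hold, and that $\xi_x,\xi_y,\xi_z$ satisfy \eqref{tail}. Let $s$ be any admissible scale, and put
\[
\boldsymbol\zeta:=\Big(\frac{\wt\lambda_i-\theta(t)}{a(t)(1-t)s}\Big)_{i\in\gamma(l)} .
\]
Let $\boldsymbol\zeta'$ be the vector of eigenvalues, in decreasing order, of
\begin{equation}\label{limit}
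\frac1{(1-t)s}\big((t_i-t)\delta_{ij}+\cE_{ij}+\Upsilon_{ij}\big)_{i,j\in\gamma(l)} .
\end{equation}
Then $\E f(\boldsymbol\zeta)-\E f(\boldsymbol\zeta')\to0$ for every bounded, uniformly continuous function $f$.
\end{theorem}

If $\gamma(l)$ varies with $n$, the statement is read along subsequences on which it is constant. When the fourth moments exist, we write $\kappa_x=\E\xi_x^4-3$, and similarly $\kappa_y,\kappa_z$.

\begin{corollary}\label{cor}
Suppose the assumptions of Theorem \ref{thm_main} hold.
\begin{itemize}
\item[(i)] If $\xi_x,\xi_y,\xi_z$ have finite fourth moments, then $s=s_0$ is admissible. In \eqref{limit}, one may replace $\cE+\Upsilon$ by a centered Gaussian matrix with covariance $n^{-1}C_{ij,i'j'}$, where
\begin{equation}\label{covC}
C_{ij,i'j'}=\big[\varsigma(t)I+t^2\kappa_x\cU^{(4)}+t^2\kappa_y\cV^{(4)}\big]_{ij,i'j'}+\kappa_z\sum_{k=1}^r(\cW_{ij})_{kk}(\cW_{i'j'})_{kk}.
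\end{equation}
\item[(ii)] If $\E\xi_z^4<\infty$ and $\sum_{k,i}|(U_a)_{ki}|^3+\sum_{k,i}|(U_b)_{ki}|^3=O(N^{-1/4})$, then the conclusion of (i) holds with the $\kappa_x$ and $\kappa_y$ terms deleted. Here $\xi_x,\xi_y$ need not have fourth moments.
\item[(iii)] Let $r=1$, let $A,B$ be fixed multiples of the first coordinate vectors, and let $c_1,c_2$ converge, with $t_1>\lim t_c$. Suppose that $\xi_y,\xi_z$ have fourth moments and that $L^\alpha\P(|\xi_x|>L)$ has a finite positive limit for some $\alpha\in(3,4)$. Then $n^{1-2/\alpha}(\wt\lambda_1-\theta(t_1))$ converges to a nondegenerate stable law of index $\alpha/2$.
\end{itemize}
\end{corollary}

By (iii), the exponent four in (i) is optimal for general loadings. The next theorem shows that \eqref{tail} is optimal in Theorem \ref{thm_main} and in (ii).

\begin{theorem}\label{thm_nec}
Suppose that Assumption \ref{assm} holds, and that $\xi_x$ and $\xi_y$ have a common law that violates \eqref{tail}. Then $\limsup_n\P(\wt\lambda_i>1-\varepsilon)>0$ for all fixed $i$ and $\varepsilon>0$. In particular, if $t_l>t_c$ and $\limsup_n t_l<1$, then $\wt\lambda_l-\theta(t_l)$ does not tend to zero in probability.
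\end{theorem}

\subsection{Relation with \cite{Y2} and \cite{BGS}}

The covariance \eqref{covC} is the one found in \cite{Y2}. Thus Corollary \ref{cor}(i) extends Theorems 2.3 and 2.4 of that paper, and our proof does not use them. When $|t_i-t|\lesssim(1-t)s$ on $\gamma(l)$, the vectors $\boldsymbol\zeta,\boldsymbol\zeta'$ are tight, and $f$ may be any bounded continuous function.

By \cite{BGS}, a CLT cannot hold in the critical window, so the range \eqref{super} cannot be enlarged. We do not study universality inside that window or below it. Nor do we determine the optimal condition when the tails of $\xi_x$ and $\xi_y$ are of different orders.

\section{Overview of the proof}\label{sec_over}

Let $R$ be the resolvent, at a real point $w$, of a multiple of $P_{\cY}$ compressed to the kernel of the first $k$ rows of $X$. Adding a row with direction $y$ changes $R$ by $-Ryy^\top R/(y^\top Ry)$. The mean of this change is close to $-R^2/\tr R$. Since $\partial_wR=R^2$, we can cancel it by moving $w$ to $w+1/\tr R$. As long as $y^\top Ry<0$, no nonzero eigenvalue crosses $w$. So one process both excludes outliers of the noise and provides a martingale for the CLT.

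The condition \eqref{tail} enters through the sign of $y^\top Ry$. Large entries of $y$ contribute about $n\E y_1^4\cdot\fd(R)^2$ to its variance. Under \eqref{tail} each factor is $o(n^{-1/2})$, which is just enough for a union bound over the rows.

We first add all rows with a very large entry, in one block, while $\|R\|$ is still bounded (Section \ref{sec_heavy}). We then add the other rows one by one (Section \ref{sec_light}). If $t$ is close to $t_c$, the resolvent becomes large near the end, and we control it by $\tr|R|^3$. This bound closes exactly under \eqref{super}. Finally, the conditional variances of the martingale telescope, which yields the covariance (Section \ref{sec_clt}). The same argument, with the projection replaced by zero, gives what we need to know about $P_{\cY}$ itself.

\section{Linearization and resolvents}\label{sec_lin}

We first record that, under \eqref{tail}, every deterministic $u\in\R^p$ satisfies
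\begin{equation}\label{third}
u^\top D_xu=O_P\big(\|u\|_3^2\,n^{-1/3}\big).
\end{equation}
Indeed, truncate the copies of $\xi_x$ in row $k$ at $L_k=n^{1/3}\|u\|_3/|u_k|$. This changes nothing with probability $1-o(1)$. The truncated sum has mean $O(\sum_ku_k^2/L_k)$ and variance $O(n^{-1}\sum_ku_k^4L_k)$, which gives \eqref{third}. The same argument applies to $D_y$ and to the diagonal of $D_z$. The other entries of $D_z$ are $O_P(n^{-1/2})$. By polarization, $n^{-1/3}$ is admissible.

\subsection{The resolvent of a compression}

Let $Q$ be a deterministic orthogonal projection in $\R^n$ of rank $q_0\le n-p$, possibly zero. Let $T=Q/\beta$, where $0<\beta\le1-\tau$. For a matrix $X'$ consisting of $k$ rows of $X$, and for $w>0$, put
\[
H(w):=\begin{pmatrix}0&X'\\X'^\top&T-w\end{pmatrix},\qquad G(w):=H(w)^{-1}.
\]
The lower right block $R$ of $G$ is the resolvent of the compression of $T$ to $\ker X'$, extended by zero. A \emph{test vector} is a pair $\bv=(u,v)\in\R^p\times\R^n$; coordinates of $u$ that belong to absent rows are dropped. We write $g(\bv,\bv')=\bv^\top G\bv'$ and $g=g(\bv)=g(\bv,\bv)$. We denote by $\bb=\bb(\bv)$ the component of $G\bv$ in $\R^n$.

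Replacing $w$ by $w+h$ has the effect
\begin{equation}\label{shift}
R\mapsto R(1-hR)^{-1},\qquad \bb\mapsto(1-hR)^{-1}\bb,\qquad g\mapsto g+h\,\bb^\top(1-hR)^{-1}\bb .
\end{equation}
Now let $x$ be a new row, with index $k'$. Put $y=x/\|x\|$, $f_j=y^\top R^jy$ and $\fr=u_{k'}/\|x\|-y\cdot\bb$. By the Schur complement formula, adding this row has the effect
\begin{equation}\label{add}
R\mapsto R-\frac{Ryy^\top R}{f_1},\qquad \bb\mapsto\bb+\frac{\fr}{f_1}Ry,\qquad g\mapsto g-\frac{\fr^2}{f_1}.
\end{equation}

We say that $w$ is \emph{below the bulk} if $H(w)$ is invertible and has exactly $n-q_0$ negative eigenvalues. Equivalently, the rows of $X'$ are linearly independent and the compression has exactly $n-q_0-k$ eigenvalues in $[0,w]$. By counting dimensions, these eigenvalues are all zero. Hence $R\ge-1/w$, and every smaller positive $w$ is also below the bulk. The Schur complement formula shows that the property survives the addition of a row with $f_1<0$.

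With no rows present, $w=1$ is below the bulk. We set
\begin{gather*}
R_0:=(T-1)^{-1},\qquad m:=\av{R_0},\qquad w_*:=1+\frac p{nm},\\
\sigma_k:=\frac{m^2}{\av{R_0^2}}-\frac kn,\qquad \nu_k:=(n\sigma_k)^{-1/2},\qquad d:=\sigma_p,\qquad K:=(nd^3)^{\fc},\qquad \fc:=10^{-4}.
\end{gather*}
Note that $\|R_0\|\lesssim1$ and $\sigma_0\le1$. We call a deterministic test vector \emph{regular} if
\[
\|u\|+\|R_0v\|\lesssim1,\qquad \|R_0v\|_4^4\lesssim n^{-1/2},\qquad |\be\cdot R_0v|\lesssim n^{-1/8}.
\]
Given finitely many test vectors $\bv_i=(u^i,v^i)$, let $\mathbf u$ be the matrix with columns $u^i$, and define
\[
(\psi_0)_{ij}:=\sigma_0\,R_0v^i\cdot R_0v^j,\qquad \psi_*:=\psi_0+\mathbf u^\top\mathbf u .
\]
For a symmetric matrix $\Theta$ of the same size, write $[M]:=\tr(\Theta M\Theta M)$ and
\begin{equation}\label{defV}
V(\Theta):=\frac2{nm^2}\Big(\frac{[\psi_*]}d-\frac{[\psi_0]}{\sigma_0}-\sum_k(\mathbf u\Theta\mathbf u^\top)_{kk}^2\Big)\ \ge\ \frac{2[\psi_*]}{nm^2}\Big(\frac1d-\frac1{\sigma_0}\Big).
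\end{equation}
The inequality follows from $[\psi_*]\ge[\psi_0]+\|\mathbf u\Theta\mathbf u^\top\|_F^2$.

\begin{proposition}\label{prop}
Suppose that $\xi_x$ satisfies \eqref{tail}, that the $\bv_i$ are regular, and that
\[
p\asymp n,\qquad -m\gtrsim1,\qquad w_*\gtrsim1,\qquad nd^3\to\infty,\qquad \fd(R_0)^2=o(n^{-1/2}).
\]
Take $X'=X$. There is a random $\wh w=w_*+o_P(d\nu_p)$, equal to $w_*$ if $Q=0$, which is below the bulk with probability $1-o(1)$. At $w=\wh w$ the following hold.
\begin{itemize}
\item[(i)] We have $\fd(R)^2=o_P(n^{-1/2}/d)$, and the vectors $\bb^i=\bb(\bv_i)$ satisfy
\begin{gather*}
d\,\bb^i\cdot\bb^j=(\psi_*)_{ij}+O_P(K^{-1}),\qquad \|\bb^i\|_4^4=O_P(n^{-1/2}d^{-2}),\\
\be\cdot\bb^i=\be\cdot R_0v^i+O_P(n^{-1/5}d^{-1/2}).
\end{gather*}
\item[(ii)] Define the matrix $\Xi$ by
\begin{equation}\label{defXi}
g(\bv_i,\bv_j)=v^i\cdot R_0v^j-m^{-1}u^i\cdot(1-D_x)u^j+\Xi_{ij}.
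\end{equation}
For bounded deterministic symmetric $\Theta,\Theta'$, put $\Omega=\tr(\Theta'\mathbf u^\top D_x\mathbf u)$. Then
\[
\E e^{\ii(\tr\Theta\Xi+\Omega)/\nu_p}-e^{-V(\Theta)/(2\nu_p^2)}\,\E e^{\ii\Omega/\nu_p}\to0 .
\]
In particular, $\Xi=O_P(\nu_p)$.
\end{itemize}
\end{proposition}

The proposition holds along every sequence of inputs satisfying its hypotheses. So we may apply it conditionally when the inputs are independent of $X$ and the hypotheses hold in probability.

\subsection{Reduction of Theorem \ref{thm_main} to Proposition \ref{prop}}

Put $\omega_i:=(2-t_i-t)^{1/2}$. By \eqref{ident}, we have $\|\ba_i\|\le1$ and $\|\cU_i\|^2+\|\bc_i\|^2+\|B\bc_i\|^2=1-t_i\le\omega_i^2$. Measuring all errors against $\omega_i$ will make them uniform in $A$ and $B$.

\medskip
\noindent{\bf Step 1: The row space of $\cY$.} Condition on $Z$, and apply Proposition \ref{prop} to $Y$ with $Q=0$. Then $R_0=-1$, $m=-1$, $\sigma_0=1$ and $d=w_*=1-c_2$. Test vectors $(B\bc,Z^\top\bc')$ with $\|B\bc\|+\|\bc'\|\lesssim1$ are regular in probability. Indeed, $\be\cdot Z^\top\bc'=O_P(n^{-1/2})$, and truncating $\xi_z$ at $n^{1/3}$ gives $\|Z^\top\bc'\|_4^4=O_P(n^{-2/3})$.

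For $\ba\in\R^r$, consider the quadratic function
\[
(\bc,\bc')\mapsto g\big((B\bc,Z^\top\bc')\big)+2\bc\cdot(\bc'-\ba).
\]
Write $G(B\bc,Z^\top\bc')=(\mathbf f,\bb)$. The function is stationary when $Z\bb=-\bc$ and $B^\top\mathbf f+\bc'=\ba$. In that case $\cY\bb=0$ and $\cY^\top\mathbf f-(1-c_2)\bb=Z^\top\ba$. Hence $\bb=-P_{\cY}^\perp Z^\top\ba/(1-c_2)$, where $P_{\cY}^\perp=1-P_{\cY}$, and the stationary value is $\ba\cdot Z\bb$.

Let $J_B=(1+B^\top B)^{-1/2}$. In the variables $(J_B^{-1}\bc,\bc')$, by \eqref{defXi} and \eqref{third}, the quadratic part has matrix
\[
\begin{pmatrix}1-J_B^2&J_B\\J_B&-1\end{pmatrix}+O_P(n^{-1/3}).
\]
The leading matrix is bounded and has determinant $\pm1$, so its inverse is bounded. With probability $1-o(1)$ the stationary point is therefore unique, which forces $\cY$ to have rank $q$. For $\ba=\ba_i$, the unperturbed stationary point is $\bc=\bc'=\bc_i$. Expanding the inverse to first order gives
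\begin{equation}\label{Ystep}
-\frac{\ba_i^\top ZP_{\cY}^\perp Z^\top\ba_j}{1-c_2}
=-\ba_i\cdot\bc_j-\bc_i^\top D_z\bc_j-\sqrt{t_it_j}\,\cV_i^\top D_y\cV_j+\Xi^y_{ij}+O_P(n^{-2/3}\omega_i\omega_j).
\end{equation}
Here $\Xi^y$ is the matrix \eqref{defXi} for the test vectors $(B\bc_i,Z^\top\bc_i)$.

The true stationary point has norm $O_P(\omega_i)$ in the new variables. Applying Proposition \ref{prop}(i) to a basis of test vectors, we obtain
\begin{equation}\label{Yreg}
\|P_{\cY}^\perp Z^\top\ba_i\|_4^4=O_P(n^{-1/2}\omega_i^4),\qquad \be\cdot P_{\cY}^\perp Z^\top\ba_i=O_P(n^{-1/5}\omega_i),\qquad \fd(P_{\cY})^2=o_P(n^{-1/2}).
\end{equation}
The last bound uses that $R=-P_Y^\perp/(1-c_2)$ and that $P_{\cY}-P_Y$ has rank at most $2r$.

\medskip
\noindent{\bf Step 2: The resolvent for $X$.} Condition on $(Y,Z)$, and take $Q=P_{\cY}$ and $\beta=(1-c_2)(1-t)$. Direct calculation gives
\begin{gather*}
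R_0=\frac{\beta-P_{\cY}^\perp}{1-\beta},\qquad m=-\frac{(1-c_2)t}{1-\beta},\qquad \sigma_0=\frac{(1-c_2)t^2}{c_2+(1-c_2)t^2},\\
d=\frac{\sigma_0\,a(t)}{1-c_2}\asymp t-t_c,\qquad w_*=(1-c_1)\Big(1-\frac{t_c^2}t\Big)=\frac{1-\theta(t)}\beta .
\end{gather*}
In particular, $\nu_p\asymp s_0$. Let $\bv_i:=(m\,\cU_i,Z^\top\ba_i)$. By \eqref{Ystep} and \eqref{Yreg}, Proposition \ref{prop} applies to the vectors $\bv_i/\omega_i$, together with the columns of $U_a$ paired with $v=0$. Let $\Xi^x$ be the matrix \eqref{defXi} for the $\bv_i$. From $(1-\beta)^2R_0^2=\beta^2+(1-2\beta)P_{\cY}^\perp$, \eqref{ident} and \eqref{Ystep}, we find that the terms $\cU_i\cdot\cU_j$ cancel in $\psi_*$:
\begin{equation}\label{psistar}
(\psi_*)_{ij}=\Big(\frac{\sigma_0\beta}{1-\beta}+O(|t_i-t|)\Big)\delta_{ij}+O_P(n^{-1/3}\omega_i\omega_j).
\end{equation}

We also apply the proposition with $t'=(t+t_c)/2$ in place of $t$. It shows that the compression of $P_{\cY}$ to $\ker X$ has no nonzero eigenvalue below $1-\theta(t')-o_P(d^2)$. Since $\theta(t)-\theta(t')\asymp d^2$, with probability $1-o(1)$ all $w=w_*+o(d^2)$ are below the bulk and satisfy $\|R\|\lesssim d^{-2}$.

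For $|z|\le(r+1)N^\delta s$, put
\[
\lambda=\theta(t)+a(t)(1-t)z,\qquad w=(1-\lambda)/\beta=w_*-dz/\sigma_0 .
\]
We have $|z|=o(d)$ and $|z|/K+z^2/d=o(s)$. So \eqref{shift} and Proposition \ref{prop}(i) give, for the matrix $g$ of our regular test vectors and uniformly in $z$,
\begin{equation}\label{gw}
g|_{w}=g|_{\wh w}-z\psi_*/\sigma_0+o_P(s).
\end{equation}

\medskip
\noindent{\bf Step 3: Counting eigenvalues.} Let $\wt H$ be $H(w)$ with $\cX$ in place of $X$. Then
\[
\wt H=H+\mathbf V\mathbf J\mathbf V^\top,\qquad \mathbf V=\begin{pmatrix}U_a&0\\0&Z^\top A^\top U_a\end{pmatrix},\qquad \mathbf J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Let $n_\pm$ count positive and negative eigenvalues. Taking the two Schur complements of the matrix with blocks $H,\mathbf V,\mathbf V^\top,-\mathbf J$ gives
\[
n_-(\wt H)+r=n_-(H)+n_+(\mathbf J+\mathbf V^\top G\mathbf V).
\]
The upper left block of $\mathbf J+\mathbf V^\top G\mathbf V$ is $-m^{-1}+o_P(1)$, which is positive definite. Let $S$ be its Schur complement. Then $n_-(\wt H)=n-q+n_+(S)$.

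If $S$ is invertible, then so is $\wt H$, and $\cX$ has rank $p$. The compression of $P_{\cY}$ to $\ker\cX$ then has the eigenvalues $1-\wt\lambda_1,\dots,1-\wt\lambda_q$ and $n-p-q$ further zeros. Therefore
\begin{equation}\label{count}
\#\{i:\wt\lambda_i>\lambda\}=n_+(S).
\end{equation}

As a quadratic form, $S(\alpha)=\min_{\alpha'}\{g((U_a\alpha',Z^\top A^\top U_a\alpha))+2\alpha\cdot\alpha'\}$. By \eqref{defXi} and \eqref{gw}, the minimizer is $m\alpha+O_P(N^\delta s\|\alpha\|)$. In the basis $\alpha_i=U_a^\top\cU_i$ we thus have
\[
S_{ij}=g(\bv_i,\bv_j)+2m\,\cU_i\cdot\cU_j+O_P(N^{2\delta}s^2\omega_i\omega_j).
\]
We insert \eqref{defXi}, \eqref{Ystep}, \eqref{psistar} and \eqref{gw}, and simplify with \eqref{ident}. The result is
\begin{equation}\label{master}
\frac{1-\beta}{1-c_2}S_{ij}=\big[(t_i-t)(1+O(|z|))-(1-t)z\big]\delta_{ij}+\cE_{ij}+\wt\Upsilon_{ij}+o_P(s\,\omega_i\omega_j),
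\end{equation}
where $\wt\Upsilon:=\Xi^y+\frac{1-\beta}{1-c_2}\Xi^x$. Both $\cE_{ij}$ and $\wt\Upsilon_{ij}$ are $O_P(s\,\omega_i\omega_j)$.

Let $\mu_i$, $i\in\gamma(l)$, be the ordered eigenvalues of \eqref{limit} with $\wt\Upsilon$ in place of $\Upsilon$. Fix $\varepsilon>0$ and $i\in\gamma(l)$, and take $z=s(\mu_i\pm\varepsilon)$. Then $(1-t)z=t_i-t+O_P((1-t)s)$. Divide the $(j,j')$ entry of \eqref{master} by $\omega_j\omega_{j'}$. For $j\notin\gamma(l)$, the diagonal entry has the sign of $t_j-t$ and modulus $\gtrsim N^\delta s$, while all off-diagonal entries are $O_P(s)$. Eliminating these indices changes the $\gamma(l)$ block by $o_P(s)$. Since $S$ is invertible for suitable such $z$, \eqref{count} applies, and it gives $|\zeta_i-\mu_i|\le\varepsilon$ with probability $1-o(1)$.

\medskip
\noindent{\bf Step 4: The covariance.} Apply Proposition \ref{prop}(ii) first given $(Y,Z)$ and then given $Z$. It shows that $\wt\Upsilon$ is asymptotically Gaussian and independent of $\cE$. Its covariance is the sum of two expressions \eqref{defV}, which we now see to be asymptotically deterministic.

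Restrict all matrices to $\gamma(l)$, and put
\[
P=(\cU_i\cdot\cU_j),\qquad \mathbf C=(\bc_i\cdot\bc_j),\qquad \varphi=\frac{\sigma_0(1-t)(1-\beta)}{(1-c_2)t^2}.
\]
Up to $o_P(1-t)$, the pair $(\psi_0,\psi_*)$ equals $(\mathbf C,1-t-P)$ in Step 1 and $m^2(\varphi-P,\varphi)$ in Step 2. Up to $o_P((1-t)^2/d)$, it follows that $n/2$ times the asymptotic variance of $\tr\Theta\wt\Upsilon$ equals
\begin{equation}\label{varsum}
\frac{[1-t-P]}{1-c_2}-[\mathbf C]+\frac{t^2\varphi^2[1]}d-\frac{t^2[\varphi-P]}{\sigma_0}-t^2\sum_k(\cU\Theta\cU^\top)_{kk}^2-t^2\sum_k(\cV\Theta\cV^\top)_{kk}^2 .
\end{equation}
To the same accuracy, \eqref{ident} gives
\[
\Big\|\sum_{i,j}\Theta_{ij}\cW_{ij}\Big\|_F^2=[\mathbf C]-2(1-t)[1-t-P]+(1-t)^2[1-P].
\]
Add this to the first four terms of \eqref{varsum}. The coefficients of $[P]$ and of $-2\tr(\Theta^2P)$ in the sum are
\[
\frac1{1-c_2}-\frac{t^2}{\sigma_0}-(1-t^2)=0,\qquad \frac{1-t}{1-c_2}-\frac{t^2\varphi}{\sigma_0}-(1-t)^2=0 .
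\]
With $c_i'=c_i/(1-c_i)$, so that $t_c^2=c_1'c_2'$, the coefficient of $[1]$ is
\[
(1-t)^2\Big(2t+c_2'+\frac{c_1'(c_2'+t)^2}{t^2-t_c^2}\Big)=\varsigma(t).
\]
This is \eqref{covU}, and the lower bound in \eqref{defV} shows that it is positive definite for large $n$.

Thus $\cE+\wt\Upsilon$ and $\cE+\Upsilon$, divided by $(1-t)s$, are tight and have asymptotically equal characteristic functions. Eigenvalues are $1$-Lipschitz functions of a symmetric matrix, so Theorem \ref{thm_main} follows. \qed

\section{The heavy rows}\label{sec_heavy}

In Sections \ref{sec_heavy}--\ref{sec_clt} we work under the hypotheses of Proposition \ref{prop} and write $\xi=\xi_x$. By \eqref{tail}, we have $\E|\xi|^{5/2}<\infty$ and
\[
\epsilon_n:=\E\big[\xi^2(1\wedge\xi^2/n)\big]+\fd(R_0)^2+n^{-0.6}=o(n^{-1/2}).
\]
A row $x$ is \emph{light} if $\|x\|_\infty\le\phi:=n^{-0.01}$, and \emph{heavy} otherwise. It is heavy with probability at most $n\P(|x_1|>\phi)\lesssim\pi_n:=n^{-0.47}$.

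We use two standard inequalities for a martingale with differences $\Delta_k$ and total conditional variance $\mathsf V$. The Burkholder--Rosenthal inequality \cite{Bur} bounds the $j$-th moment of its maximum by $C_j(\E\mathsf V^{j/2}+\sum_k\E|\Delta_k|^j)$, for $j\ge2$. Freedman's inequality \cite{Fre} says that if $|\Delta_k|\le L$ and $\mathsf V\le V_0$, then its maximal modulus exceeds $z$ with probability at most $2\exp(-z^2/(2V_0+2Lz))$.

Since $\|x\|^2$ is an average of nonnegative i.i.d.\ variables, $\|x\|^2\ge1/2$ w.h.p. We set functions of a row to zero off this event, and later also off the event \eqref{good}. These functions are polynomially bounded on those events, so the moment estimates below are affected only by terms $O(n^{-D})$, which we omit.

\subsection{Estimates for one row}

For a row conditioned to be light, let $x^\circ$ be its centered version, rescaled to have entries of variance $1/n$. Put $\fq(M):=\sum_{\mu\ne\mu'}M_{\mu\mu'}x^\circ_\mu x^\circ_{\mu'}$.

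\begin{lemma}\label{lem_row}
Let $y=x/\|x\|$, let $a\in\R^n$, and let $M$ be symmetric, with off-diagonal part $M^o$. Both for an unconditioned row and for a light row,
\begin{gather}
\|y\cdot a\|_{L^{5/2}}\lesssim\frac{\|a\|}{\sqrt n},\quad \|y^\top M^oy\|_{L^{5/2}}\lesssim\frac{\|M\|_F}n,\quad \Big\|\sum_\mu M_{\mu\mu}y_\mu^2-\av M\Big\|_{L^2}\lesssim\epsilon_n^{1/2}\fd(M),\label{r1}\\
\E(y\cdot a)^4\lesssim\|a\|^4/n^2+\epsilon_n\|a\|_4^4/n.\label{r2}
\end{gather}
For a light row and each fixed $j\ge4$, we also have $\big\|\|x\|^2-1\big\|_{L^j}\lesssim\phi^{1/2}$ and
\begin{gather}
|\E y^\top My-\av M|\lesssim n^{-1.96}\|M\|,\qquad \big|\E[y\cdot a/\|x\|]\big|\lesssim n^{-0.98}|\be\cdot a|,\label{r3}\\
\|y\cdot a\|_{L^j}\lesssim\frac{\|a\|}{\sqrt n}+\phi^{1/2}\|a\|_\infty,\qquad \|y^\top My-\av M\|_{L^j}\lesssim\frac{\|M\|_F}n+\phi^{1/2}\|M\|_{\max},\label{r4}\\
\big\|y\cdot a/\|x\|-x^\circ\cdot a\big\|_{L^2}=o(\|a\|/\sqrt n),\qquad \|y^\top M^oy-\fq(M)\|_{L^2}=o(\|M\|_F/n).\label{r5}
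\end{gather}
\end{lemma}

\begin{proof}
The law of a light row has bounded density with respect to the unconditioned law, so it suffices to prove \eqref{r1} for the latter. The first two bounds follow by applying Burkholder's inequality to $x\cdot a$, and twice to $x^\top M^ox$. The $y_\mu^2$ are exchangeable and sum to one. Hence the square of the third norm is $\frac{n^2}{n-1}\operatorname{Var}(y_1^2)\fd(M)^2$, and $\E y_1^4\lesssim\E(1\wedge x_1^4)\le\epsilon_n/n$. Taking $M=aa^\top$ gives \eqref{r2}.

For a light row, \eqref{tail} gives $|\E x_1|+\E|x_1|^3\lesssim n^{-1.48}$ and
\begin{equation}\label{xcirc}
x=(1+O(n^{-0.49}))x^\circ+O(n^{-0.98})\be ,
\end{equation}
with deterministic coefficients. Let $F$ be a function with $F,F',F''$ bounded and $F(z)=1/z$ for $z\ge1/2$. Taking first and mixed second differences of $F(\|x\|^2)$ in $x_1^2$ and $x_2^2$, we get $|\E x_1F(\|x\|^2)|\lesssim n^{-1.48}$ and $|\E x_1x_2F(\|x\|^2)|\lesssim n^{-2.96}$. With exchangeability, this proves \eqref{r3}.

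Rosenthal's inequality, for scalars or vectors $a_\mu$, gives
\[
\Big\|\sum_\mu a_\mu x^\circ_\mu\Big\|_{L^j}\lesssim\Big(\frac1n\sum_\mu\|a_\mu\|^2\Big)^{1/2}+\phi^{1/2}\max_\mu\|a_\mu\| .
\]
In the same way, $\|\sum_\mu a_\mu(x_\mu^2-\E x_\mu^2)\|_{L^j}\lesssim\phi^{1/2}\|a\|_\infty$. To bound $\fq(M)$, we decouple it and apply Rosenthal's inequality in each factor. This gives $\|\fq(M)\|_{L^j}\lesssim\|M\|_F/n+\phi^{1/2}\|M\|_{\max}$. Now \eqref{r4} follows from \eqref{xcirc} and the identity $y^\top My-\av M=x^\top(M-\av M)x/\|x\|^2$. Finally, \eqref{r5} follows from \eqref{xcirc}, since $\|x\|^2=1+o(1)$ w.h.p.
\end{proof}

\subsection{Adding the heavy rows}

Let $\cH$ be the set of indices of heavy rows, and let $k_0=|\cH|=O_P(n\pi_n)$.

\begin{lemma}\label{lem_heavy}
Let $X'$ consist of the heavy rows, and let $w=w_{k_0}:=1+k_0/(nm)$. With probability $1-o(1)$, this point is below the bulk and $\|R\|\lesssim1$. Moreover,
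\[
\av R=m+O_P(n^{-0.7}),\qquad \av{R^2}=\av{R_0^2}+O_P(\pi_n),\qquad \fd(R)^2=O_P(\epsilon_n).
\]
For a regular test vector, with $x^k$ denoting the $k$-th row,
\[
\|\bb-R_0v\|^2+\sum_{k\in\cH}u_k^2=O_P(\pi_n),\qquad g=v\cdot R_0v-\frac1m\sum_{k\in\cH}\frac{u_k^2}{\|x^k\|^2}+o_P(n^{-1/2}).
\]
\end{lemma}

\begin{proof}
The vectors $\wh y^k=\mathbf 1_{k\in\cH}\,x^k/\|x^k\|$ are i.i.d. A union bound over the position of a large entry gives $\E(\be\cdot\wh y)^2\lesssim\pi_n/n$. By exchangeability,
\begin{equation}\label{hcov}
\E\wh y\wh y^\top=n^{-1}\P(1\in\cH)+O(\pi_n/n)\be\be^\top+O(\pi_n/n^2),
\end{equation}
and this matrix has norm $O(\pi_n/n)$. By \eqref{r1} and H\"older's inequality,
\begin{equation}\label{hvar}
\E\big[(y^\top My-\av M)^2;\ x\text{ heavy}\big]\lesssim\pi_n^{1/5}\|M\|_F^2/n^2+\epsilon_n\fd(M)^2 .
\end{equation}

\emph{The Gram matrix.} Let $\mathbf Y$ have rows $\wh y^k$, $k\in\cH$. Write $\mathbf YR_0\mathbf Y^\top=m+E$, and split $E=E^d+E^o$ into its diagonal and off-diagonal parts. By \eqref{hvar} and \eqref{hcov},
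\[
\E\|E^d\|_F^2\lesssim\pi_n^{1/5}+n\epsilon_n^2=o(1),\qquad \E\|E^o\|_F^2\lesssim n\pi_n^2 .
\]
Expand $\E\tr(E^o)^4$ according to whether four, three or two distinct rows occur. We use \eqref{hcov} in the first two cases, and \eqref{r2} twice in the third. This gives
\[
\E\tr(E^o)^4\lesssim n\pi_n^4+n\pi_n^3+\pi_n+n\epsilon_n^2=o(1).
\]
So $\|E\|=o_P(1)$, and $m+E$ is negative definite with probability $1-o(1)$. On this event $w=1$ remains below the bulk, with bounded resolvent
\[
R'=R_0-R_0\mathbf Y^\top(m+E)^{-1}\mathbf YR_0 .
\]

\emph{Traces and diagonal.} The matrix $R_0^2$ is an affine function of $R_0$ with bounded coefficients, so the Frobenius bounds also hold for $\mathbf YR_0^2\mathbf Y^\top-\av{R_0^2}$. Hence
\[
\tr R'=nm-k_0\av{R_0^2}/m+O_P(n\pi_n^{3/2}).
\]
Also $\av{R'^2}=\av{R_0^2}+O(k_0/n)$, by a rank bound. The shift by $h=k_0/(nm)$ cancels the middle term above, up to $O_P(n\pi_n^2)$. This proves the claims about $\av R$ and $\av{R^2}$. Next, $|(R'-R_0)_{\mu\mu}|\lesssim\|\mathbf YR_0\be_\mu\|^2$. The right side has second moment $O(\pi_n^2+\epsilon_n)$, by \eqref{hcov} and \eqref{r2}. This bounds $\fd(R)$.

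\emph{Test vectors.} Let $b=R_0v$, and let $\fr$ be the vector with entries $\fr_k=u_k/\|x^k\|-\wh y^k\cdot b$, $k\in\cH$, extended by zero. By \eqref{hcov}, $\E\|\fr\|^2\lesssim\pi_n$. At $w=1$, the block form of \eqref{add} reads
\[
\bb=b+R_0\mathbf Y^\top(m+E)^{-1}\fr,\qquad g=v\cdot R_0v-\fr^\top(m+E)^{-1}\fr .
\]
This gives the bound on $\bb$. By \eqref{hcov} and the Cauchy--Schwarz inequality,
\[
\E\|E^o\fr\|^2\lesssim\pi_n\max_k\E\Big\|\sum_{k'\ne k}\fr_{k'}\wh y^{k'}\Big\|^2\lesssim\pi_n^2 .
\]
By \eqref{r2} and regularity, $\|\fr_k^2\|_{L^2}\lesssim u_k^2+1/n$. With \eqref{hvar}, this yields $\E\sum_k\fr_k^2|E_{kk}|=o(n^{-1/2})$. Since $\pi_n^{3/2}=o(n^{-1/2})$, we conclude that $\fr^\top(m+E)^{-1}\fr=\|\fr\|^2/m+o_P(n^{-1/2})$. Finally,
\[
\|\fr\|^2=\sum_{k\in\cH}\frac{u_k^2}{\|x^k\|^2}+\frac{k_0\|b\|^2}n+\sum_{k\in\cH}\Big((\wh y^k\cdot b)^2-\frac{\|b\|^2}n-\frac{2u_k\,\wh y^k\cdot b}{\|x^k\|}\Big).
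\]
By \eqref{hcov}, \eqref{hvar} and exchangeability, the last sum has variance $o(1/n)$ and mean $O(\pi_n|\be\cdot b|+\pi_n/n)=o(n^{-1/2})$. The shift adds $h\|b\|^2+O_P(\pi_n^{3/2})$ to $g$, and this cancels the contribution of the middle term.
\end{proof}

\section{The light rows}\label{sec_light}

We condition on $\cH$ and on the heavy rows, and relabel so that $\cH=\{1,\dots,k_0\}$. The remaining rows are i.i.d.\ light rows. At time $k\ge k_0$, the quantities $R,\bb,g$ and $m_j:=\av{R^j}$ refer to the first $k$ rows and the point $w_k$. In step $k$ we first move to
\[
w_{k+1}:=w_k+h,\qquad h:=1/\tr R,
\]
and then add row $k+1$. We set $\wh w:=w_p$. If $Q=0$, then $w_k=1-k/n$, so that $\wh w=w_*$.

We write $\Delta$ for the change in step $k$. Expectations and $L^j$ norms within a step are conditional on the past. We abbreviate $u=u_{k+1}$, $\sigma=\sigma_k$, $\nu=\nu_k$, and
\[
\chi:=Kn^{-1/6}\sigma^{-1/2},\qquad \rho:=\chi^2+n^{-1/5},\qquad \Lambda:=Kn^{1/3}/\sigma=n\chi\nu,\qquad J:=|u|\nu+\nu^2 .
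\]
Then $\nu\le n^{-1/3}$, $n^{-1/6}\le\chi\le K^{-100}$, $\rho\lesssim\chi$ and $K\le n^{\fc}$. For fixed $\alpha>0$,
\begin{equation}\label{sums}
\sum_{j\le k}\nu_j^2\sigma_j^{-\alpha}\lesssim\sigma_k^{-\alpha},\quad \sum_{j\le k}\nu_j^2\lesssim\log\frac2{\sigma_k},\quad \sum_{j\le k}J_j^2\lesssim\nu_k^2,\quad \sum_{j\le k}\nu_jJ_j\lesssim\nu_k .
\end{equation}

For a regular test vector, let $\psi_k:=\sigma_0\|R_0v\|^2+\sum_{j\le k}u_j^2$. Consider the following conditions at time $k$, where $C_0$ is a large constant.
\begin{itemize}
\item[(S1)] $w_k$ is below the bulk, and $|m_1-m|+|m_2^{-1}-\sigma/m^2|\le d/K^3$.
\item[(S2)] $\tr|R|^3\le\Lambda^3$.
\item[(S3)] $\|Ra\|^2\le n^{\fc}/\sigma$ for $a\in\{\be,\be_1,\dots,\be_n\}$.
\item[(S4)] $\max_\mu|R_{\mu\mu}|\le C_0$ and $\fd(R)^2\le n^{-1/2}/\sigma$.
\item[(S5)] For each vector in a given finite family of regular test vectors,
\[
\big|\sigma\|\bb\|^2-\psi_k\big|\le K^{-1},\qquad \|\bb\|_4^4\le C_0n^{-1/2}\sigma^{-2},\qquad |\be\cdot\bb|\le n^{-1/10}\sigma^{-1/2}.
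\]
\end{itemize}

\begin{lemma}\label{lem_flow}
With probability $1-o(1)$, (S1)--(S5) hold for all $k_0\le k\le p$. Moreover, $\max_k|m_1-m|=o_P(\nu_p)$, $\wh w=w_*+o_P(d\nu_p)$, and Proposition \ref{prop}(i) holds.
\end{lemma}

By Lemma \ref{lem_heavy}, the conditions hold at time $k_0$ with room to spare. We stop the process at the first time one of them fails, and estimate the stopped process.

\subsection{One step}

Before the stopping time, (S1) gives $w_{k+1}\ge w_*/2$ and $m_2\asymp1/\sigma$. Since $R+1/w_k\ge0$, (S4) gives $\|R\|_{\max}\lesssim1$.

Denote values after the shift by a tilde. We have $|h|\|R\|\lesssim\chi\nu$. By \eqref{shift}, $\wt R$ and $\wt\bb$ satisfy (S2)--(S5) up to constant factors, and
\begin{equation}\label{tilde}
\wt m_1=m_1+O(\nu^2),\qquad \tr\wt R^j-\tr R^j=j\,\wt m_{j+1}/\wt m_1+O(\Lambda^{j+2}/n^2)\quad(j\le3).
\end{equation}
The quantities $f_j$ and $\fr$ in \eqref{add} are formed from $\wt R$ and $\wt\bb$. We omit tildes in upper bounds.

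Put $\eta:=f_1-\wt m_1$. We have $\|R\|_F/n\lesssim\nu$ and $\|R^2\|_F/n\le\Lambda^2/n=\chi^2/\sigma$. So Lemma \ref{lem_row} gives
\begin{equation}\label{eta}
\|\eta\|_{L^2}\lesssim\nu,\quad |\E\eta|\lesssim\nu^2,\quad \|\eta\|_{L^j}\lesssim\phi^{1/2},\quad \sigma\|f_2-\wt m_2\|_{L^j}\lesssim\chi^2+n^{\fc}\phi^{1/2}.
\end{equation}
By \eqref{eta} and \eqref{r4}, w.h.p.
\begin{equation}\label{good}
|\eta|+\big|\|x\|^2-1\big|+\|\wt Ry\|_\infty\le n^{\fc}\phi^{1/2},\qquad f_2+\|\wt R^2y\|_\infty\le n^{\fc}/\sigma .
\end{equation}
We also stop, with zero increment, if \eqref{good} fails. On \eqref{good} we have $f_1\le m/2<0$, so $w_{k+1}$ is below the bulk.

We say that a random variable $F$ has \emph{size} $W$ if $\|F\|_{L^2}\lesssim W$ and $|\E F|\lesssim\nu W$. Suppose the increments of a scalar or vector process have deterministic sizes $W_j$. By Doob's inequality, its maximal displacement up to time $k$ has $L^2$ norm
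\begin{equation}\label{doob}
\lesssim\sum_{j<k}\nu_jW_j+\Big(\sum_{j<k}W_j^2\Big)^{1/2}\lesssim\Big(\log\frac2{\sigma_k}\sum_{j<k}W_j^2\Big)^{1/2}.
\end{equation}

For a symmetric matrix $M$ determined by the past, the basic estimate is that
\begin{equation}\label{key}
\mathcal Z(M):=\frac{y^\top My}{f_1}-\frac{\av M}{\wt m_1}\quad\text{has size}\quad \frac{\|M\|_F}n+\epsilon_n^{1/2}\fd(M)+\nu|\av M| .
\end{equation}
To see this, write $\mathcal Z(M)=(y^\top My-\av M)/f_1+\av M(1/f_1-1/\wt m_1)$. Expand $1/f_1$ in $\eta$, to first order in the first term and to second order in the second. Then apply \eqref{r1}, \eqref{r3}, \eqref{eta} and the Cauchy--Schwarz inequality. In particular, $\mathcal Z(\wt R^{j+1})$ has size $\Lambda^{j-1}\rho/\sigma$ for $j\ge1$.

\subsection{Proof of Lemma \ref{lem_flow}}

The shift \eqref{tilde} cancels the leading part of the term $-jf_{j+1}/f_1$ that \eqref{add} contributes to $\tr R^j$. Hence
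\begin{equation}\label{traces}
\Delta\tr R=F_1,\qquad \Delta\tr R^2=\frac{f_2^2}{f_1^2}+F_2,\qquad \Delta\tr R^3=\frac{3f_2f_3}{f_1^2}-\frac{f_2^3}{f_1^3}+F_3,
\end{equation}
where $F_j=-j\mathcal Z(\wt R^{j+1})+O(\Lambda^{j+2}/n^2)$ has size $\Lambda^{j-1}\rho/\sigma$.

\medskip
\noindent{\bf Step 1: The trace and the spectral parameter.} The increment $\Delta m_1$ has size $\rho\nu^2$. By \eqref{sums} and the first bound in \eqref{doob}, the maximal displacement of $m_1$ up to time $k$ has $L^2$ norm $O(\rho_k\nu_k)$. With Lemma \ref{lem_heavy}, this gives $\max_k|m_1-m|=o_P(\nu_p)$, and $\nu_p=o(d/K^3)$. Summing the shifts, we get
\[
\max_k\Big|w_k-1-\frac k{nm}\Big|=O_P\Big(n^{-0.7}+\frac1n\sum_k\rho_k\nu_k\Big)=O_P\big(n^{-0.7}+\chi_p^2\,d\nu_p\big).
\]
This is $o_P(d\nu_p)$, because $d\nu_p\ge n^{-2/3}$.

\medskip
\noindent{\bf Step 2: The second power.} Write $f_2/f_1=\wt m_2/\wt m_1+\mathcal Z(\wt R^2)$. Using \eqref{good} and $\rho\lesssim\chi=\sigma\nu\Lambda$, we find that $\Delta m_2-m_2^2/(nm_1^2)$ has size $\Lambda\rho\nu^2$. Also $|\Delta m_2|\lesssim n^{\fc}\Lambda/(n\sigma)=o(m_2)$. By Taylor's formula,
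\[
\Delta(m_2^{-1})+\frac1{nm_1^2}\quad\text{has size}\quad\sigma^2\Lambda\rho\nu^2=K^3\nu^2+Kn^{-13/15}.
\]
Therefore $\max_k|m_2^{-1}-\sigma/m^2|=O_P(K^3\nu_p+Kn^{-11/30})=o_P(d/K^3)$. This settles (S1).

\medskip
\noindent{\bf Step 3: The third power.} We expand $f_3/f_1$ and $f_2/f_1$ by \eqref{key}, and use $\E f_2^3\lesssim\sigma^{-3}$. Then \eqref{traces} gives
\[
\E\Delta\tr R^3=\frac{3m_2m_3}{m_1^2}+O\Big(\frac{\nu\Lambda^2\rho}\sigma+\frac1{\sigma^3}\Big).
\]
By (S1), $\sigma m_2/m_1^2=1+O(d/(K^3\sigma))$. The main term is thus cancelled by the decrease of $\sigma^3$ in the process $\Phi:=\sigma^3m_3$. Since $|\Phi|\le K^3$ before stopping,
\[
\E\Delta\Phi\lesssim\frac1n\Big(\frac d{\sigma^2}+\frac{K^4n^{-1/6}}{\sigma^{3/2}}+\frac{K^2n^{-1/30}}{\sigma^{1/2}}+1\Big).
\]
These bounds sum to $O(1)$. Also $\Phi$ is bounded below, since $R\ge-2/w_*$. The maximal inequality for nonnegative supermartingales gives $\max_k\Phi=O_P(1)$. As $\tr|R|^3\le\tr R^3+O(n)$ and $K\to\infty$, this settles (S2).

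\medskip
\noindent{\bf Step 4: Norms of vectors.} For any test vector with bounded first component, put $\Psi:=\sigma\|\bb\|^2$. We claim that
\begin{equation}\label{Psi}
|\E\Delta\Psi-u^2|\lesssim\vartheta(1+\Psi),\qquad \E(\Delta\Psi-u^2)^2\lesssim\vartheta(1+\Psi)^2,
\end{equation}
where $\vartheta:=\rho'(u^2+\nu^2)$ and $\rho':=\chi+n^{-1/250}+d/(K^3\sigma)$. Note that $\sum_k\vartheta_k\lesssim K^{-3}$.

Let $M$ be the symmetric part of $\wt\bb(\wt R\wt\bb)^\top$. By \eqref{shift} and \eqref{add},
\begin{equation}\label{normb}
\Delta\|\bb\|^2=-2\mathcal Z(M)+\frac{2u\,y\cdot\wt R\wt\bb}{\|x\|f_1}+\frac{\fr^2f_2}{f_1^2}+O(\chi^2\nu^2\|\bb\|^2).
\end{equation}
By (S3), $\|R\bb\|_\infty^2\lesssim n^{\fc}\|\bb\|^2/\sigma$. So the first term has size $\chi\nu\|\bb\|^2$. The second term, multiplied by $\sigma$, has $L^2$ norm $O(|u|\chi\Psi^{1/2})$. By \eqref{r3} and \eqref{eta}, its mean is $O(|u|\chi\Psi^{1/2}(\nu+n^{-0.98+1/2}))$. Both terms are within the bounds \eqref{Psi}.

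In the third term, \eqref{eta} and (S1) give $\|\sigma_{k+1}f_2/f_1^2-1\|_{L^5}\lesssim\rho'$. By H\"older's inequality, \eqref{r1} and \eqref{r3},
\[
\E\big[\sigma_{k+1}\fr^2f_2/f_1^2\big]=u^2+\|\bb\|^2/n+O(\vartheta(1+\Psi)).
\]
The term $\|\bb\|^2/n$ is cancelled by the decrease of $\sigma$. By \eqref{good} and \eqref{r2}, the second moment of $\sigma_{k+1}\fr^2f_2/f_1^2-u^2$ is
\[
\lesssim\rho'^2u^4+n^{2\fc}u^2\nu^2\Psi+n^{2\fc-3/2}\sigma^{-2}\Psi^2\lesssim\vartheta(1+\Psi)^2 .
\]
This proves \eqref{Psi}.

For regular test vectors, $\Psi\lesssim1$ before stopping. Doob's inequality then gives $\max_k|\Psi-\psi_k|=O_P(K^{-3/2})$, which settles the first part of (S5). For $\bb=R\be$ we have $u=0$, and the supermartingale inequality gives $\max_k\Psi=O_P(1)$.

For $\bb=R\be_\mu$, \eqref{add} and \eqref{good} give $|\Delta\Psi|\le n^{-1/250}$. The sum of the variables $\Delta\Psi/(1+\Psi)$ dominates the change of $\log(1+\Psi)$. Its total drift and conditional variance are $O(1)$. By Freedman's inequality, it exceeds $\frac{\fc}2\log n$ with probability at most $\exp(-c\log^2n)$. A union bound over $\mu$ settles (S3).

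\medskip
\noindent{\bf Step 5: Diagonal entries.} For $\bb=R\be_\mu$ we have
\[
\Delta R_{\mu\mu}=-\mathcal Z(\wt\bb\wt\bb^\top)+O(\nu\|\bb\|^2/n).
\]
Since $\|\bb\|_\infty\lesssim1$ and $\|\bb\|^2/n\lesssim\epsilon_n$, this has size $(\epsilon_n/n)^{1/2}\|\bb\|\le n^{-1/5}\nu$. Its modulus is at most $n^{-1/250}$. By Freedman's inequality, w.h.p.\ no diagonal entry moves by more than $1$.

Averaging the squared sizes over $\mu$, we see that the vector $n^{-1/2}(R_{\mu\mu})_\mu$ has increments of size $\epsilon_n^{1/2}\nu$. By \eqref{doob}, its maximal displacement up to time $k$ has second moment $O(\epsilon_n\log^2(2/\sigma_k))$. Apply Markov's inequality on each dyadic range of $\sigma$. The second part of (S4) then fails with probability at most
\[
o(1)+C\sqrt n\,\epsilon_n\sum_{j\ge1}j^22^{-j}=o(1).
\]
We also obtain $\fd(R)^2=O_P(\epsilon_n\log^2(2/d))=o_P(n^{-1/2}/d)$ at time $p$.

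\medskip
\noindent{\bf Step 6: Delocalization.} Take a regular test vector and $a\in\{\be,\be_1,\dots,\be_n\}$. Let $M$ be the symmetric part of $\wt\bb(\wt Ra)^\top$. Then
\[
\Delta(a\cdot\bb)=\frac{u\,y\cdot\wt Ra}{\|x\|f_1}-\mathcal Z(M)+O(\nu\|Ra\|\|\bb\|/n).
\]
By \eqref{r3} and \eqref{key}, this has size $n^{0.02}W(a)$, where
\[
W(a)^2:=n^{\fc}J^2+\frac{\epsilon_n}n\sum_\mu\wt\bb_\mu^2(\wt Ra)_\mu^2 .
\]
By (S3), the last term is $O(n^{\fc-1/2}\nu^2/\sigma)$ for $a=\be$. The same bound holds for its sum over $a=\be_1,\dots,\be_n$. Hence
\[
\sum_{j<k}W_j(\be)^2\lesssim\frac{n^{\fc-1/2}}{\sigma_k},\qquad \sum_\mu\Big(\sum_{j<k}W_j(\be_\mu)^2\Big)^2\lesssim\frac{n^{2\fc-1}}{\sigma_k^2}.
\]
By \eqref{doob}, the maximal displacement of $\be\cdot\bb$ up to time $k$ has $L^2$ norm $O(n^{-0.22}\sigma_k^{-1/2})$.

For the fourth moments of the jumps, we use \eqref{r2}. It gives $\E\|Ry\|_4^4\lesssim\epsilon_n/\sigma$ and, by (S5), $\E(y\cdot\bb)^4\lesssim\nu^4$. On \eqref{good} we also have $\|Ry\|_4^4\le n^{\fc}/\sigma$. Therefore
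\[
\E\big[\fr^4\|Ry\|_4^4\big]\lesssim(u^4\epsilon_n+n^{\fc}\nu^4)/\sigma .
\]
We apply the Burkholder--Rosenthal inequality to each coordinate of $\bb$, and bound its drift as in \eqref{doob}. The fourth moment of the maximal $\ell^4$ displacement of $\bb$ up to time $k$ is then $O(\epsilon_n/\sigma_k+n^{-0.9}\sigma_k^{-2})$. Markov's inequality on dyadic ranges of $\sigma$ settles the rest of (S5).

\medskip
So the process reaches time $p$ without stopping, with probability $1-o(1)$. The estimates above and polarization give Proposition \ref{prop}(i). \qed

\section{Proof of Proposition \ref{prop}}\label{sec_clt}

It remains to prove part (ii). We keep the notation of Section \ref{sec_light}. All $o(\cdot)$ terms are uniform in $k$ before the stopping time.

\medskip
\noindent{\bf Step 1: The martingale.} For a regular test vector, write $\fr^2=u^2/\|x\|^2+\|\wt\bb\|^2/n+\Gamma$. By \eqref{shift} and \eqref{add},
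\begin{equation}\label{dg}
\Delta g+\frac{u^2}{\wt m_1\|x\|^2}=-\frac\Gamma{\wt m_1}+\Big(\frac{u^2}{\|x\|^2}+\frac{\|\wt\bb\|^2}n+\Gamma\Big)\frac\eta{\wt m_1f_1}+O(\chi\nu^3).
\end{equation}
By \eqref{r1}, \eqref{r5}, (S4) and (S5), we have in $L^2$
\[
\Gamma=-2u\,x^\circ\cdot\wt\bb+\fq(\wt\bb\wt\bb^\top)+o(J),\qquad \eta=\fq(\wt R)+o(\nu).
\]
By \eqref{r3} and the bound on $\be\cdot\bb$, we have $\E\Gamma=o(\nu J)$. The variable $\fq(\wt R)$ is centered and orthogonal to linear forms in $x^\circ$. Also
\[
|\E\fq(\wt\bb\wt\bb^\top)\fq(\wt R)|\lesssim\Lambda\|\bb\|^2/n^2=o(\nu^3).
\]
Hence the right side of \eqref{dg} has mean $o(\nu J)$. Since $\eta=o(1)$ on \eqref{good}, it equals
\[
\mathcal F_k(\bv):=\frac{2u}m\,x^\circ\cdot\wt\bb-\frac1m\fq(\wt\bb\wt\bb^\top)+\frac{u^2}{m^2}\fq(\wt R)
\]
up to $o(J)$ in $L^2$. By \eqref{sums} and \eqref{doob}, these errors sum to $o_P(\nu_p)$. By Lemma \ref{lem_flow}, replacing $\wt m_1$ by $m$ on the left of \eqref{dg} also costs $o_P(\nu_p)$ in total.

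For an unconditioned row put $D=\|x\|^2-1$. Then $\big|\|x\|^{-2}-1+D\big|\lesssim|D|\wedge D^2$. Splitting each $x_\mu^2$ at the level $1$ shows that $\E(|D|\wedge D^2)\lesssim\epsilon_n$. Together with Lemma \ref{lem_heavy}, we conclude that the remainder in \eqref{defXi} for the pair $(\bv,\bv)$ is $\sum_k\mathcal F_k(\bv)+o_P(\nu_p)$.

Diagonalizing $\Theta$, we can therefore write $\tr\Theta\Xi/\nu_p=\sum_k\mathcal G_k+o_P(1)$. Here $\nu_p\mathcal G_k$ is a bounded linear combination of finitely many $\mathcal F_k(\bv)$ with regular $\bv$. From now on $|u|$ denotes the norm of row $k+1$ of $\mathbf u$, and $\psi_k$ is the matrix obtained by polarization.

\medskip
\noindent{\bf Step 2: The variance.} We have $\E\fq(M)\fq(M')=2n^{-2}\sum_{\mu\ne\mu'}M_{\mu\mu'}M'_{\mu\mu'}$. So (S1), (S4) and (S5) give, for two test vectors with current coordinates $u,u'$,
\[
\E\mathcal F_k(\bv)\mathcal F_k(\bv')=\frac2{nm^2}\Big(\frac{2uu'\psi_k(\bv,\bv')+u^2u'^2}\sigma+\frac{\psi_k(\bv,\bv')^2}{n\sigma^2}-u^2u'^2\Big)+o(J^2).
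\]
The first two terms in the bracket form the increment of $\psi_k(\bv,\bv')^2/\sigma_k$, up to a negligible error. Hence $\E\mathcal G_k^2=\bar v_k+o(J^2/\nu_p^2)$, where
\[
\bar v_k:=\frac2{nm^2\nu_p^2}\Big(\frac{[\psi_{k+1}]}{\sigma_{k+1}}-\frac{[\psi_k]}{\sigma_k}-(\mathbf u\Theta\mathbf u^\top)_{k+1,k+1}^2\Big)\ge0 .
\]
These numbers are deterministic given $\cH$. They telescope, so $\sum_k\bar v_k=V(\Theta)/\nu_p^2+o_P(1)$.

\medskip
\noindent{\bf Step 3: One row.} A single increment $\mathcal G_k$ need not be small, so the usual martingale CLT does not apply. We claim instead that, for every real $\alpha$ with $|\alpha|\lesssim|u|^2/\nu_p$,
\begin{equation}\label{onerow}
\E e^{\ii\mathcal G_k+\ii\alpha\|x\|^2}=e^{-\bar v_k/2}\,\E e^{\ii\alpha\|x\|^2}+o(|u|^2+J^2/\nu_p^2).
\end{equation}
Write $\mathcal G_k=F(x^\circ)$, where $F(z)=\ell\cdot z+z^\top Mz$ and $M$ has zero diagonal. Put $v_k=\E\mathcal G_k^2\lesssim J^2/\nu_p^2\lesssim1$. By (S2), (S3) and (S5),
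\begin{equation}\label{infl}
\frac{\|M\|}n\lesssim\chi_p,\qquad \frac{|\be\cdot\ell|}{\sqrt n}\lesssim n^{-1/10},\qquad \max_\mu\frac{\E(\partial_\mu F)^2}n\lesssim n^{-1/4},\qquad \sum_\mu\frac{\E(\partial_\mu F)^2}n\le2v_k .
\end{equation}

Let $\mathbf g$ be an independent vector with i.i.d.\ $\mathcal N(0,1/n)$ entries. For $\varpi\in[0,1]$, let $z_\mu=x^\circ_\mu$ with probability $\varpi$ and $z_\mu=\mathbf g_\mu$ otherwise, independently over $\mu$. Put $\Pi=e^{\ii F(z)+\ii\alpha\|x\|^2}$, and let $\Pi_\mu$ be $\Pi$ with $z_\mu$ and $x_\mu$ set to zero. The polynomial $F$ is affine in each variable, so
\[
\frac{\mathrm d}{\mathrm d\varpi}\E\Pi=\sum_\mu\E\Big[\Pi_\mu\,e^{\ii\alpha x_\mu^2}\big(e^{\ii x^\circ_\mu\partial_\mu F}-e^{\ii\mathbf g_\mu\partial_\mu F}\big)\Big].
\]
We expand the last factor to second order, with a remainder of order $5/2$, and integrate over $(x_\mu,\mathbf g_\mu)$.

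The remainders sum to $O(\sum_\mu(\E(\partial_\mu F)^2/n)^{5/4})$, which is $o(v_k)$ by \eqref{infl}. The second order terms also sum to $o(v_k)$, because
\[
\big|\E e^{\ii\alpha x_\mu^2}\big((x_\mu^\circ)^2-1/n\big)\big|\lesssim|\alpha|^{1/4}n^{-5/4}\lesssim n^{-9/8}.
\]
The first order terms sum to $\ii\bar x\sum_\mu\E[\Pi_\mu\partial_\mu F]$, where
\[
\bar x:=\E x_1^\circ e^{\ii\alpha x_1^2}=O(|\alpha|n^{-3/2}\log n)=O\big(|u|^2\sqrt d\,n^{-1}\log n\big).
\]
Replacing $\Pi_\mu$ by $\Pi$ changes the sum over $\mu$ by $O(\sqrt n)$. By \eqref{infl},
\[
\Big\|\sum_\mu\partial_\mu F\Big\|_{L^2}\lesssim\sqrt n|\be\cdot\ell|+\|M\|\lesssim n(n^{-1/10}+\chi_p).
\]
Since $\sqrt d\,\chi_p=Kn^{-1/6}$, the first order terms are $o(|u|^2)$.

So we may replace $F(x^\circ)$ by $F(\mathbf g)$, which is independent of $x$. Diagonalizing $M$ gives $\E e^{\ii F(\mathbf g)}=e^{-v_k/2}+O(v_k\|M\|/n)$. This proves \eqref{onerow}.

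\medskip
\noindent{\bf Step 4: Conclusion.} After the stopping time, define $\mathcal G_k$ to be an independent $\mathcal N(0,\bar v_k)$ variable, so that \eqref{onerow} holds for every $k$. Given the heavy rows, $\Omega/\nu_p$ is a constant plus a sum of terms $\alpha\|x\|^2$ over the light rows, with $|\alpha|\lesssim|u|^2/\nu_p$. Apply \eqref{onerow} successively for $k=p-1,\dots,k_0$. By \eqref{sums}, the errors sum to $o(1)$. Averaging over the heavy rows proves (ii). \qed

\section{Proofs of Corollary \ref{cor} and Theorem \ref{thm_nec}}\label{sec_rest}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) The entries of $U_a^\top D_xU_a$, $U_b^\top D_yU_b$ and $D_z$ are weighted sums of i.i.d.\ variables with finite variance. Their variances are $O(1/n)$, so $s_0$ is admissible. By Lindeberg's theorem, the $\gamma(l)$ block of $\sqrt n\,\cE/(1-t)$ is asymptotically Gaussian. Up to $o((1-t)^2)$,
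\[
n\,\E\cE_{ij}\cE_{i'j'}=t^2\big[(2+\kappa_x)\cU^{(4)}+(2+\kappa_y)\cV^{(4)}\big]_{ij,i'j'}+2\tr(\cW_{ij}\cW_{i'j'})+\kappa_z\sum_k(\cW_{ij})_{kk}(\cW_{i'j'})_{kk}.
\]
Adding \eqref{covU} gives \eqref{covC}.

(ii) Since the tail in \eqref{tail} is $o(L^{-3})$, the proof of \eqref{third} gives $o_P$ in place of $O_P$. Hence $U_a^\top D_xU_a$ and $U_b^\top D_yU_b$ are $o_P(N^{-1/6}n^{-1/3})=o_P(s_0)$. So $s_0$ is admissible, and only the $D_z$ term of \eqref{defE} matters. The entries of $\cU^{(4)}$ and $\cV^{(4)}$ are $O((1-t)^2N^{-1/4})=o(\varsigma(t))$. We conclude as in (i).

(iii) Take $s=n^{2/\alpha-1}$. The variable $\xi_x^2$ is in the normal domain of attraction of a stable law of index $\alpha/2$, so $(D_x)_{11}/s$ converges to such a law. The other terms of $\cE$, and $\Upsilon$, are $O_P(n^{-1/2})=o_P(s)$. Thus $s$ is admissible, and Theorem \ref{thm_main} gives the claim.
\end{proof}

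\begin{proof}[Proof of Theorem \ref{thm_nec}]
There are $c>0$ and $L_j\to\infty$ with $\P(|\xi_x|>L_j)\ge cL_j^{-3}$. Put $k=i+2r$, fix a large constant $C_1$, and take $n=\lfloor L_j^2/C_1^2\rfloor$. By independent thinning, mark entries of $X$ and $Y$ so that each is marked with probability exactly $cL_j^{-3}\asymp n^{-3/2}$, and each marked entry has modulus at least $C_1$.

The columns are independent, and a given column has a mark in both $X$ and $Y$ with probability $\asymp1/n$. So there are at least $k$ such columns with probability bounded below. The probability that a mark in such a column shares its row with another mark is $O(n^4n^{-9/2})=o(1)$. Choose $k$ of these columns, and for each of them one marked row of $X$ and one of $Y$. Given the marks, the unmarked entries have second moment at most $2/n$. With conditional probability at least $1/2$, the unmarked parts of the $2k$ rows therefore have total squared norm at most $8k$.

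Divide each chosen row by its marked entry. We obtain $k\times n$ matrices $E+F_x$ and $E+F_y$, where the rows of $E$ are distinct coordinate vectors and $\|F_x\|,\|F_y\|\le\sqrt{8k}/C_1$. The vectors $\alpha\in\R^k$ that annihilate the correspondingly rescaled rows of both $A$ and $B$ form a space of dimension at least $k-2r=i$. For such $\alpha$, the vector $\alpha^\top(E+F_x)$ lies in the row space of $\cX$, and $\alpha^\top(E+F_y)$ lies in that of $\cY$. The min-max principle gives $\wt\lambda_i\ge1-O(k/C_1^2)$, which exceeds $1-\varepsilon$ for large $C_1$.

The last assertion follows because $1-\theta(t)\asymp1-t$ for $t\ge t_c$.
\end{proof}

\end{document}
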